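\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\pr}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{The covering problem for squares of conjugacy classes in symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $C$ be a conjugacy class of the symmetric group $S_n$. The set $C^2$ of all products of two elements of $C$ lies in the alternating group $A_n$. This paper is about the following covering problem: decide from the cycle lengths of $C$ whether $C^2=A_n$.

The problem goes back to Gleason, who showed that the class of $n$-cycles has this property (see \cite{hus}). Bertram \cite{be} proved that for $n\geq5$ the class of $l$-cycles has it exactly when $l\geq\lfloor 3n/4\rfloor$. Other special families were treated in \cite{br}, \cite{vi}. For infinite symmetric groups the problem was solved by Moran \cite{mo}.

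For finite groups the general results known to us are sufficient conditions which require $C$ to be large. Larsen and Shalev \cite{ls} proved that $C^2=A_n$ for large $n$ if $C$ has at most $n^{1/4-\varepsilon}$ cycles. They obtained the same conclusion if $C$ has no fixed points, at most $n^{1-\varepsilon}$ cycles of length two, and at most $(1/4-\varepsilon)n$ cycles in all. Keller, Lifshitz and Sheinfeld \cite{kls} raised the exponent $1/4$ in the first result to $2/5$. Recently Keller, Lifshitz, Marmor and Sheinfeld \cite{klms} proved Shalev's robust form of Thompson's conjecture for alternating groups, which concerns classes of size at least $|A_n|^{1-\varepsilon}$ for a small absolute $\varepsilon$. Classes which split in $A_n$ were handled by Larsen and Tiep \cite{lt}.

We give necessary conditions and sufficient conditions for $C^2=A_n$ which agree up to constant factors, outside one thin family of classes. We also show that an exact and efficiently checkable criterion does not exist unless ${\rm P}={\rm NP}$. Let $m_i$ be the number of cycles of length $i$ in an element of $C$, and put
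$$p=\sum_{i\geq3}im_i,\qquad r=\sum_{i\geq5}im_i,\qquad q=r+3m_3+2\min(m_2,m_4).$$
Observe that $r\leq q\leq p\leq n$.

\medskip
\noindent{\bf Theorem.} {\it
\begin{enumerate}
\item[1)] If $C^2=A_n$, then $q\geq m_1-3$ and $p\geq(\sqrt{2n}-7)/4$.
\item[2)] If $q\geq40m_1$, $p\geq100\sqrt n$ and $r\geq1000$, then $C^2=A_n$.
\item[3)] It is NP-hard to decide whether $C^2=A_n$, given a permutation in $C$ as the list of its $n$ values.
\end{enumerate}}

Thus $q$ measures how many fixed points a covering class can have, and the only other requirement is that it should not be too close to a class of involutions. For example, a class without fixed points covers as soon as $100\sqrt n$ points lie in cycles of length at least five. This removes the restrictions of \cite{ls} on the number of cycles and of $2$-cycles, and by 1) the order $\sqrt n$ is best possible. Taking one cycle of length about $100\sqrt n$ and $2$-cycles on the other points, we obtain covering classes of size $|A_n|^{1/2}e^{O(\sqrt n\log n)}$. The exponent $1/2$ clearly cannot be lowered. Part 2) also applies, for large $n$, to every class with at most $n/50$ cycles.

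The constants in 1) and 2) have not been optimized. Part 2) says nothing about classes in which all but fewer than $1000$ points lie in cycles of length at most four. Some restriction of this kind is needed, as the example at the end of Section 5 shows.

Our method comes from Pakovich's solution of the Hurwitz problem for Laurent polynomials \cite{pa}. There a factorization of permutations is regarded as a graph with two faces, consisting of a cycle and of branches growing from it. Shifting branches across the cycle changes the lengths of the faces and keeps the valencies, so that the existence question becomes a question about distributing weights. We group the cycles of the permutation to be factored into pairs, and build such a two-face graph for every pair. These graphs are assembled from small standard parts, and their vertices are then glued into vertices of the prescribed valencies. The two operations used for this are not new. Multiplication of two permutations by a common transposition appears in Dona's work \cite{do}, and conjugation of one factor by a transposition is used in \cite{lt} to lengthen cycles.

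Section 2 introduces the graphs, the two operations and the standard parts. Section 3 carries out the construction in the absence of fixed points, and Section 4 completes the proof of 2). Parts 1) and 3) are proved in Sections 5 and 6.

\section{Preliminaries and notation}

\subsection{Permutations and bicolored graphs}

Permutations are composed from right to left. To permutations $\sigma,\sigma'$ of a finite set $X$ we attach $\tau=\sigma'\sigma^{-1}$. Since $C=C^{-1}$, a class of $S_n$ lies in $C^2$ if and only if it contains such a $\tau$ with $\sigma,\sigma'\in C$.

The pair $\sigma,\sigma'$ defines a bicolored graph on an oriented surface, possibly disconnected (see \cite{lz}). Its edges are the points of $X$. Its black vertices, white vertices and {\it faces} are the cycles of $\sigma$, $\sigma'$ and $\tau$ respectively. We regard a face as a subset of $X$ and call its cardinality its {\it length}. The {\it left} and {\it right sides} of an edge $x$ are the faces containing $x$ and $\sigma(x)$. The edge is {\it inner} if its sides coincide, and {\it separating} otherwise.

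Let $O$ be an orbit of $\langle\sigma,\sigma'\rangle$, and let $c(\cdot)$ count cycles in $O$. Euler's formula reads
\begin{equation}\label{eu}
c(\sigma)+c(\sigma')+c(\tau)=|O|+2-2g,
\end{equation}
where the integer $g\geq0$ is the genus of $O$. Suppose that $\tau^2=1$ and that $\tau$ has $z$ fixed points in $O$. Then $c(\tau)=(|O|+z)/2$, and \eqref{eu} becomes
\begin{equation}\label{inv}
\sum_b(4-b)=8-8g-2z,
\end{equation}
where $b$ runs over the lengths of all cycles of $\sigma$ and of $\sigma'$ in $O$.

\subsection{Blocks and holes}

\subsubsection{Notation for blocks}

A {\it block} is a pair $\sigma,\sigma'$ of the same cycle type together with a set of {\it marked} edges. We require that each marked edge lie in cycles of $\sigma$ and $\sigma'$ of equal length, and that no cycle of $\sigma$ or $\sigma'$ contain two marked edges. The cycle lengths of $\sigma$ are the {\it pieces} of the block. A piece is marked if its cycle contains a marked edge. Unmarked pieces are written with a star, and pieces written without a star are always marked. A disjoint union of blocks is a block.

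\subsubsection{Notation for holes}

A {\it hole} is a prescription for one or two faces and for some unmarked edges, called {\it ports}. We use the following holes.
\begin{itemize}
\item $P$: a face of length $1$.
\item $F$: a face of length $3$ with an inner port.
\item $R(a,b)$: two faces of lengths $a,b$, which are the left and right sides of a separating port.
\item $S(a,b)$: the same, with an additional inner port in the face of length $b$.
\end{itemize}
The {\it size} of a hole is the total length of its faces. A block {\it fills} a collection of holes if its faces can be distributed among the holes, each face being used once, so that all prescriptions are met. We call $R(2,2)$ a {\it slot}. The holes $P$, $R(2,2)$, $R(3,3)$ are called {\it regular}.

\subsubsection{Two lemmas}

\begin{lemma}\label{merge}
Two marked pieces $a,b$ of a block can be replaced by one marked piece $a+b$ without changing $\tau$.
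\end{lemma}

\pr Let $x,y$ be the corresponding marked edges. Replace $\sigma,\sigma'$ by $\sigma\,(x\,y)$, $\sigma'(x\,y)$, and remove the mark from $y$. In each permutation the cycles through $x$ and $y$ merge, while $\sigma'\sigma^{-1}$ stays the same. \qed

\begin{lemma}\label{cross}
Let $x,y$ be unmarked edges of a block, with left and right sides $A,B$ and $A',B'$. Replace $\sigma'$ by $(x\,y)\sigma'(x\,y)$. The result is a block with the same pieces and marks. If $A,B,A',B'$ are distinct, they are replaced by the faces $A\cup A'$ and $B\cup B'$. If $A=B$ and $A,A',B'$ are distinct, they are replaced by the face $A\cup A'\cup B'$. The other faces do not change.
\end{lemma}

\pr The first assertion holds because $(x\,y)$ fixes the marked edges. The new product is $(x\,y)\,\tau\,(\sigma(x)\,\sigma(y))$. The left transposition merges $A$ with $A'$. After that $\sigma(x)$ and $\sigma(y)$ still lie in different cycles, and the right transposition merges these. \qed

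We call this operation {\it crossing} $x$ with $y$. It does not change $\sigma$, so the new sides of any edge are the faces containing its old sides. In particular, a port can be used repeatedly. Crossing the port of a hole $R(c,c)$ with the separating port of another hole adds $c$ to both faces of the latter. Crossing it with an inner port adds $2c$ to the face containing that port.

\subsection{Standard blocks}

The first family is the construction of \cite{pa} in its simplest form. A black and a white vertex are joined by two edges, and pendant edges are shifted from one side of this cycle to the other.

\begin{lemma}\label{shift}
Let $a,b\geq1$ and $a+b=2j+2$. There is a block filling $R(a,b)$ whose pieces are $j+2$ and $j$ copies of $1^*$. If $b\geq2$, it fills $S(a,b)$.
\end{lemma}

\pr Take edges $x,y$ and disjoint lists $U_1,U_2,V_1,V_2$ of further edges with
$$|U_1|+|U_2|=|V_1|+|V_2|=j,\qquad |U_1|+|V_1|=a-1.$$
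Put $\sigma=(x\,U_1\,y\,U_2)$ and $\sigma'=(x\,V_1\,y\,V_2)$, and mark $x$. The faces are $\{y\}\cup U_1\cup V_1$ and $\{x\}\cup U_2\cup V_2$. They are the left and right sides of $y$, and every edge of $U_2\cup V_2$ is inner. \qed

In particular, the piece $2$ fills $R(1,1)$, and the pieces $3,1^*$ fill a slot. By crossing, $R(1,1)$ and $R(c,c)$ together give $R(c+1,c+1)$. Hence $c$ pieces equal to $2$ fill $R(c,c)$. A single edge, which is a piece $1$ or $1^*$, fills $P$.

We need ten more blocks. Each acts on $\{1,\dots,N\}$, where $N$ is the sum of its pieces, and is verified by computing $\sigma'=\tau\sigma$. Fixed points are omitted.

\begin{enumerate}
\item[(B1)] The piece $3$ fills $F$: $\sigma=\tau=(1\,2\,3)$, $\sigma'=(1\,3\,2)$; mark $1$; port $2$.

\item[(B2)] The pieces $2,1^*$ give one face of length $3$: $\sigma=(1\,2)$, $\tau=(1\,2\,3)$, $\sigma'=(1\,3)$; mark $1$.

\item[(B3)] The pieces $3^*,1^*,1^*,1^*$ give two faces of length $3$: $\sigma=(1\,2\,3)$, $\tau=(1\,3\,2)(4\,5\,6)$, $\sigma'=(4\,5\,6)$.

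\item[(B4)] The piece $4$ fills $S(1,3)$: $\sigma=(1\,2\,3\,4)$, $\tau=(2\,3\,4)$, $\sigma'=(1\,3\,2\,4)$; mark $4$; separating port $1$, inner port $2$.

\item[(B5)] The pieces $3,3$ fill $R(3,3)$: $\sigma=(1\,2\,3)(4\,5\,6)$, $\tau=(1\,6\,3)(2\,4\,5)$, $\sigma'=(1\,4\,2)(3\,6\,5)$; marks $2,5$; port $1$.

\item[(B6)] The pieces $3,3$ fill $S(1,5)$: $\sigma=(1\,2\,3)(4\,5\,6)$, $\tau=(1\,6\,3\,4\,5)$, $\sigma'=(1\,2\,4)(3\,6\,5)$; marks $1,5$; separating port $2$, inner port $3$.

\item[(B7)] The pieces $3,5$ fill two slots: $\sigma=(1\,2\,3)(4\,5\,6\,7\,8)$,\\
$\tau=(1\,4)(2\,6)(3\,7)(5\,8)$, $\sigma'=(2\,7\,5)(1\,6\,3\,4\,8)$; marks $2,4$; ports $1,7$.

\item[(B8)] The pieces $3,5$ fill $R(1,3)$ and a slot: $\sigma=(1\,2\,3)(4\,5\,6\,7\,8)$,\\
$\tau=(1\,7\,5)(2\,8)(3\,6)$, $\sigma'=(1\,8\,4)(2\,6\,5\,3\,7)$; marks $1,5$; ports $4,2$.

\item[(B9)] The pieces $3,3,3,3$ fill three slots (this is the tetrahedron):
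\begin{align*}
\sigma&=(1\ 2\ 3)(4\ 5\ 6)(7\ 8\ 9)(10\ 11\ 12),\\
\tau&=(1\ 4)(2\ 7)(3\ 10)(5\ 12)(6\ 8)(9\ 11),\\
\sigma'&=(1\ 7\ 6)(2\ 10\ 9)(3\ 4\ 12)(5\ 8\ 11);
\end{align*}
marks $2,4,7,11$; ports $1,5,10$.

\item[(B10)] The pieces $4^*,2^*,1^*,1^*$ fill two slots: $\sigma=(1\,2\,3\,4)(6\,8)$,\\
$\tau=(1\,2)(3\,4)(5\,6)(7\,8)$, $\sigma'=(2\,4)(5\,6\,7\,8)$; ports $2,6$.
\end{enumerate}

\section{Classes without fixed points}

We first replace the permutation to be factored by a collection of holes. There are two ways of doing so, adapted to the blocks (B4) and (B6).

\begin{lemma}\label{holes}
Let $\gamma$ be the cycle type of an even permutation of at most $n$ points. There are collections of holes $H_1(\gamma)$ and $H_2(\gamma)$ such that any block filling one of them can be turned by crossings into a block with face lengths $\gamma$. They consist of the following.
\begin{enumerate}
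\item[a)] A hole $P$ for each fixed point.
\item[b)] For each of a number of pairs of cycles of equal length $c\geq2$: $c/2$ slots if $c$ is even, and $R(3,3)$ with $(c-3)/2$ slots if $c$ is odd.
\item[c)] For at most one odd cycle: a hole $F$, at most one hole $R(1,1)$, and slots.
\item[d)] For each of $u\leq\sqrt{n/2}$ pairs of cycles of unequal lengths: a base hole, at most two holes $R(1,1)$ or $R(3,3)$, and slots.
\end{enumerate}
In $H_1(\gamma)$ all bases are $S(1,3)$. In $H_2(\gamma)$ the bases are $S(1,5)$, except for at most two which are $R(1,3)$, and there are at most $13$ holes $R(1,1)$ in all.
\end{lemma}

\pr Pair off equal cycles of length at least two as long as possible. Crossing the ports of the holes listed in b) gives two faces of length $c$.

The remaining nontrivial cycles have distinct lengths, so there are at most $\sqrt{2n}$ of them. An even number of them have even length. If the number of those of odd length is odd, set one aside. It is obtained from $F$ by crossing slots and at most one $R(1,1)$ with the inner port.

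For each parity, let $c_1<\dots<c_{2v}$ be the lengths that are left, and pair $c_i$ with $c_{i+v}$. Let $a<b$ be such a pair, so that $b-a\geq2v$. In $H_1(\gamma)$ we start from $S(1,3)$ and use the identity
$$(a,b)=(1,3)+(a-1)\cdot(1,1)+\tfrac{b-a-2}{2}\cdot(0,2).$$
A hole $R(c,c)$ accounts for $c$ summands $(1,1)$ when crossed with the separating port, and for $c$ summands $(0,2)$ when crossed with the inner port. So we need only slots and at most one $R(1,1)$ at each port.

In $H_2(\gamma)$ we do the same if $b-a=2$. The inner port is then not used, so the base can be taken to be $R(1,3)$. This happens only if $v=1$, hence at most twice. If $b-a\geq4$, we start from $S(1,5)$ and use
$$(a,b)=(1,5)+(a-1)\cdot(1,1)+\tfrac{b-a-4}{2}\cdot(0,2).$$
An odd coefficient other than $1$ is accounted for by one $R(3,3)$ and slots. Thus $R(1,1)$ occurs only for pairs with $a=2$ or $b-a\leq6$. For each parity there are at most three such pairs: this is clear if $v\leq3$, and there is at most one if $v\geq4$. Together with c), this gives at most $13$ holes $R(1,1)$. \qed

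By Lemma \ref{merge}, it now suffices to cut the cycle lengths of $C$ into the pieces of blocks which fill the holes. A starred piece must be a whole cycle length of $C$. We do this step by step, and call the list of lengths not yet used the {\it stock}. To {\it cut} $s$ from a part $b$ of the stock means to use a marked piece $s$ and to leave $b-s$ in the stock. The sum of the stock always equals the total size of the unfilled holes.

The quantities $p,q,r$ are defined for a stock as for a cycle type. We write $p=p_1+p_2$, where $p_1$ is the sum of the parts equal to $4$ or at least $6$, and $p_2$ is the sum of the parts equal to $3$ or $5$. Cutting $s$ lowers $r$ by at most $s+4$, and lowers $p_1$ by at most $s+5$.

\begin{lemma}\label{reg}
Suppose that all holes are regular, and that the stock has no part $1$ and satisfies $r\geq40$. Then the stock can be cut into marked pieces filling the holes.
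\end{lemma}

\pr Let $z,m,h$ be the numbers of holes $P$, slots and holes $R(3,3)$. Let $t$ be the number of odd parts, so that $t\equiv z\pmod 2$. If $z$ is odd, fill one $P$ by cutting $1$ from an odd part. We may thus assume that $z$ and $t$ are even and that $r\geq35$.

Suppose that $h=z=0$ and $t\equiv2\pmod4$. Choose a part $b\geq5$. If $b$ is even, split it into the parts $3$ and $b-3$. If $b$ is odd, cut $5$ from it and $3$ from another odd part, and fill two slots by (B7). In both cases $t$ becomes divisible by $4$, no part $1$ appears, and $r$ drops by at most $16$. So, with $k=h+z/2$, we may assume that $r\geq19$ and that either $k\geq1$ or $4\mid t$.

Now cut every even part into twos, and every odd part into one three and twos. A part $b\geq5$ gives at least $b/5$ twos, so the number $d$ of twos is at least $4$. Therefore
$$3t=6h+4m+z-2d\leq6k+12\lfloor m/3\rfloor .$$
Put $j=\min(\lfloor m/3\rfloor,\lfloor t/4\rfloor)$ and $i=t/2-2j$. Then $0\leq i\leq k$. Indeed, if $j=\lfloor m/3\rfloor$, this follows from the last inequality. Otherwise $i\leq1$, and $i=1$ implies $4\nmid t$ and hence $k\geq1$.

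Place $4j$ threes in $3j$ slots by (B9). Each of the other $i$ pairs of threes either fills a hole $R(3,3)$ by (B5), or fills two holes $P$ by giving up two pieces $1$ and becoming a pair of twos. Only twos now remain, and the number of unfilled holes $P$ is even. One two, cut in half, fills two holes $P$; two twos fill a slot; three twos fill $R(3,3)$. Since the total sizes agree, this fills everything. \qed

\begin{proposition}\label{free}
Let $H$ be obtained from $H_i(\gamma)$, $i\in\{1,2\}$, by removing some slots, where $\gamma$ is as in Lemma \ref{holes}. Suppose that the stock has no part $1$, that its sum is the size of $H$, and that it is the union of two lists $\beta$ and $\rho$ with
$$p_i(\beta)\geq25\sqrt n,\qquad r(\rho)\geq180 .$$
Then the stock can be cut into marked pieces filling $H$.
\end{proposition}

\pr Let $i=1$. Fill each $S(1,3)$ by (B4) and each $R(1,1)$ by a piece $2$, cutting these pieces from parts of $\beta$ equal to $4$ or at least $6$. There are at most $3u+1$ cuts, and each lowers $p_1(\beta)$ by at most $9$. Since $27u+9\leq25\sqrt n$, suitable parts are always available.

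Let $i=2$. Fill each $S(1,5)$ by (B6), cutting the threes from parts of $\beta$ equal to $3$ or $5$. This is possible because it lowers $p_2(\beta)$ by at most $10u$ in all.

In both cases no part $1$ is created. The irregular holes still unfilled are at most one $F$, at most $13$ holes $R(1,1)$, and at most two holes $R(1,3)$. Their total size is at most $37$. We fill them from the parts of $\rho$ which are at least $5$. For $F$ we cut $3$ and use (B1), and for $R(1,1)$ we cut $2$. For $R(1,3)$ we cut $4$ and use (B4), provided that $\rho$ has a part which is at least $6$.

If $\rho$ has no such part, we use its fives and one of the regular holes.
\begin{itemize}
\item If there is a hole $P$, cut a five into $4$ and $1$, and fill $R(1,3)$ and $P$.
\item If there is a slot, use one five, cut $3$ from another, and apply (B8).
\item If there is a hole $R(3,3)$, replace it by a slot and $R(1,1)$. Proceed as in the previous case, and fill $R(1,1)$ with the leftover two.
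\end{itemize}
Altogether $r(\rho)$ drops by at most $7+13\cdot6+2\cdot10=105$, so it stays at least $75$. Hence the parts we need exist. Moreover, the unfilled holes always have total size at least $75>37$, so a regular hole exists whenever we need one. Lemma \ref{reg} finishes the proof. \qed

\section{Classes with fixed points}

A fixed point of $C$ will always be used as a piece $1^*$. We show that these pieces can be placed at a cost small enough for Proposition \ref{free} to apply afterwards.

\begin{theorem}
If $q\geq40m_1$, $p\geq100\sqrt n$ and $r\geq1000$, then $C^2=A_n$.
\end{theorem}

\pr Since $n\geq p$, we have $n\geq p\geq10^4$. Let $\gamma$ be the cycle type of an element of $A_n$.

We first set aside a reserve $\rho$. If $C$ has a cycle of length at least $205$, split this length into $200$ and the rest, and let $\rho$ consist of the part $200$. Otherwise put cycle lengths which are at least $5$ into $\rho$ until their sum first reaches $200$. In both cases $200\leq r(\rho)\leq403$. Let $\beta$ consist of all other parts greater than $1$. Its parts $2,3,4$ are whole cycle lengths of $C$, and
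$$p(\beta)\geq q(\beta)\geq q-403\geq q/2\geq20m_1 .$$
Fix $i\in\{1,2\}$ with $p_i(\beta)\geq(p-403)/2$. We now place the $m_1$ pieces $1^*$.

\smallskip
{\it Case 1: $\gamma$ has at least $m_1$ fixed points.} Each piece $1^*$ gives one of them.

\smallskip
{\it Case 2: $\gamma$ has at least $m_1$ cycles of length $3$.} If $m_3\geq m_1$, use (B3) $\lfloor m_1/3\rfloor$ times. Place the at most two remaining pieces $1^*$ by (B2), cutting the twos from $\rho$. If $m_3<m_1$, the parts of $\beta$ which are at least $4$ have sum at least $17m_1$. Cutting $2$ from such a part lowers this sum by at most $5$, so we can use (B2) $m_1$ times. Either way at most $m_1$ cycles of length $3$ of $\gamma$ are produced.

In Cases 1 and 2, let $\gamma'$ consist of the cycles of $\gamma$ not yet produced. It is again an even type. Put $H=H_i(\gamma')$.

\smallskip
{\it Case 3: $\gamma$ has fewer than $m_1$ fixed points and fewer than $m_1$ cycles of length $3$.} Let $m$ be the number of slots in $H_i(\gamma)$. In item b) of Lemma \ref{holes}, each hole $R(3,3)$ with $c\geq5$ is accompanied by a slot. The holes other than slots have total size at most $5$ in item c), and at most $18$ for each pair in item d). Hence
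$$n\leq4m_1+10m+18u+5 .$$
Here $m_1\leq n/40$ and $u\leq n/140$, and it follows that $m\geq n/40\geq m_1$.

Suppose that the parts of $\beta$ equal to $3$ or at least $5$ have sum at least $7m_1$. Cutting $3$ from such a part lowers this sum by at most $7$, so we can fill $m_1$ slots with pieces $3,1^*$. In the opposite case the inequality $q(\beta)\geq20m_1$ gives $\min(m_2,m_4)\geq m_1$. We then use (B10) $\lfloor m_1/2\rfloor$ times. If $m_1$ is odd, we fill one more slot with pieces $3,1^*$, cutting the three from $\rho$. Let $H$ consist of the holes of $H_i(\gamma)$ which are still unfilled.

\smallskip
In all cases the stock now has no part $1$, and $r(\rho)$ has dropped by at most $12$. The quantity $p_i(\beta)$ has dropped by at most $8m_1\leq p/5$, so it is still at least
$$(p-403)/2-p/5\geq p/4\geq25\sqrt n .$$
By Proposition \ref{free}, the rest of the stock fills $H$. Take the disjoint union of all the blocks used, and perform the crossings of Lemma \ref{holes}. We get a block with face lengths $\gamma$, in which every starred piece is a whole cycle length of $C$. Merging the marked pieces by Lemma \ref{merge}, we obtain $\sigma,\sigma'\in C$ such that $\sigma'\sigma^{-1}$ has type $\gamma$. \qed

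\section{Necessary conditions}

We test the equality $C^2=A_n$ on three permutations: a long cycle, an involution, and a permutation with many distinct cycle lengths.

\begin{lemma}\label{long}
If $C^2=A_n$, then $m_1\leq2+\sum_{i\geq3}(i-2)m_i$.
\end{lemma}

\pr The group $A_n$ contains a cycle of length $n$ or $n-1$, and this cycle is not a product of fewer than $n-2$ transpositions. An element of $C$ is a product of $n-\sum m_i$ transpositions. Thus $n-2\leq2(n-\sum m_i)$, that is, $\sum_{i\geq1}(i-2)m_i\geq-2$. \qed

\begin{lemma}\label{invol}
If $C^2=A_n$, then $m_1\leq r+3m_3+2m_2+3$.
\end{lemma}

\pr Write a permutation $\tau$ consisting of $2\lfloor n/4\rfloor$ disjoint transpositions as $\sigma'\sigma^{-1}$ with $\sigma,\sigma'\in C$. In an orbit of $\langle\sigma,\sigma'\rangle$, let $x$ be the total number of $1$-cycles of $\sigma$ and $\sigma'$. Let $w$ be the total length of their cycles of length other than $1$ and $4$. By \eqref{inv},
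$$3x=\sum_{b\neq1,4}(b-4)+8-8g-2z .$$
If $w>0$, the right-hand side is at most $\sum_{b\neq1,4}(b+4)\leq3w$. If $w=0$, then $x\leq2$. If moreover $z=0$, then $x=0$, because $8$ is not divisible by $3$. So $x\leq w+2z$ in every orbit. Since $\tau$ has at most three fixed points, summing over the orbits gives $2m_1\leq2(r+3m_3+2m_2)+6$. \qed

\begin{lemma}\label{dist}
If $C^2$ contains a permutation with $t$ cycles, all of different lengths, then $t\leq2(p+m_1)$.
\end{lemma}

\pr Let $\tau=\sigma'\sigma^{-1}$ be such a permutation, with $\sigma,\sigma'\in C$. At most $2(p+m_1)$ points fail to lie in $2$-cycles of both $\sigma$ and $\sigma'$. Suppose that a cycle $Z$ of $\tau$ contains none of these points. Then for $y\in Z$ we have
$$\tau\sigma(y)=\sigma'(y)=\sigma'^{-1}(y)=\sigma^{-1}\tau^{-1}(y)=\sigma\tau^{-1}(y).$$
Hence $\sigma(Z)$ is a cycle of $\tau$ of the same length as $Z$, and so $\sigma(Z)=Z$. Thus $Z$ is an orbit of $\langle\sigma,\sigma'\rangle$. For this orbit the left-hand side of \eqref{eu} equals $|Z|+1$, which has the wrong parity. \qed

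\begin{theorem}
If $C^2=A_n$, then $q\geq m_1-3$ and $p\geq(\sqrt{2n}-7)/4$.
\end{theorem}

\pr Lemma \ref{long} gives $m_1\leq r+3m_3+2m_4+2$. Together with Lemma \ref{invol}, this is the first inequality.

For the second we may assume that $\sqrt{2n}>7$. Choose the largest $t\equiv n\pmod2$ with $t(t+1)/2\leq n$. Then $t>\sqrt{2n}-5/2$. A permutation with cycle lengths $1,2,\dots,t-1$ and $n-t(t-1)/2$ is even, and these lengths are distinct. By Lemmas \ref{dist} and \ref{long}, we get $t\leq2(p+m_1)\leq4p+4$. \qed

The condition on $r$ in part 2) of the main theorem cannot simply be deleted. Let $C$ consist of $k$ cycles of length $3$, where $k\equiv3\pmod4$. Suppose that $\tau=\sigma'\sigma^{-1}$, with $\sigma,\sigma'\in C$, is an involution with one fixed point. By \eqref{inv}, the orbit of this point has genus $0$ and consists of $9$ points. But the branch datum $\{3,3,3\}$, $\{3,3,3\}$, $\{2,2,2,2,1\}$ is not realizable (see the introduction of \cite{pa2}). So $C^2\neq A_n$, although $m_1=0$ and $p=n$.

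\section{The exact problem}

We need a more economical way of placing fixed points, which Lemma \ref{shift} provides. Let $n$ be even and $\tau\in A_n$. Group all cycles of $\tau$, including the fixed points, into pairs of equal parity, pairing equal lengths as long as possible. The {\it capacity} of a pair of lengths $a\leq b$ is $(a+b)/2-1$, except that the pair $(1,1)$ has capacity $1$. The capacity is always at least $(a+b)/4$. It is at least $(a+b)/3$ unless the pair is $(2,2)$ or $(1,3)$.

\begin{lemma}\label{cap}
Let $C$ have $f$ fixed points, some even cycles of total length $2e$, and one further cycle. Suppose that $\tau$ has at most $f$ pairs of unequal lengths, and that the total capacity of its pairs is at least $f+e$. Then $\tau\in C^2$.
\end{lemma}

\pr Consider a pair $(a,b)$ of capacity $c$. Let $0\leq j\leq c$, with $j\geq1$ if $a<b$. We claim that there is a block with face lengths $a,b$ whose unmarked pieces are $j$ copies of $1^*$ and whose marked pieces include $c-j$ twos.

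For the pair $(1,1)$, take the piece $2$ or the pieces $1,1^*$. For any other pair put $d=c-j$ and $k=\min(d,a-1)$. Take the block of Lemma \ref{shift} with face lengths $a-k$ and $2j+2-(a-k)$. Cross $k$ holes $R(1,1)$ with its separating port and $d-k$ such holes with its inner port, each filled by a piece $2$. If $d>k$, then $j\geq1$ and the second face has length $2j+1$, so the inner port exists. This proves the claim.

By the hypotheses, the numbers $j$ can be chosen with sum $f$. We then have at least $e$ marked twos. Merge $e$ of them into the even cycles of $C$, and merge all other marked pieces into the last cycle. \qed

We also use Thom's theorem \cite{th}, in the following form. Suppose that two partitions of $N$ have $N+1$ parts in total. Then they are the cycle types of permutations $\sigma'$ and $\tau$ such that $\tau^{-1}\sigma'$ is an $N$-cycle.

\begin{theorem}
It is NP-hard to decide whether $C^2=A_n$.
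\end{theorem}

\pr We reduce from 3-Partition. An instance consists of integers $T$ and $a_1,\dots,a_{3t}$ with $T/4<a_i<T/2$ and $\sum a_i=tT$. The question is whether the $a_i$ can be divided into $t$ groups of sum $T$; such groups are necessarily triples. This problem is NP-complete even when the numbers are written in unary \cite{gj}. Replacing $a_i$ by $2a_i+1$ and $T$ by $2T+3$, we may assume that all $a_i$ are odd.

Put
$$N=6T+2,\qquad s_i=3a_i+1,\qquad n_0=2tN,\qquad M=3n_0+4 .$$
Let $\alpha_0$ be the partition of $n_0$ with $t$ parts $N$, the parts $s_1,\dots,s_{3t}$, and $t(3T-1)$ parts $1$. Its parts other than $1$ are even. Let $C$ be the class whose type consists of $\alpha_0$, one part $3M$, and $M$ further parts $1$. Its degree $n=n_0+4M$ is divisible by $4$ and is polynomial in the size of the instance. We show that $C^2=A_n$ if and only if the instance has a solution.

\smallskip
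Suppose that a solution exists. For each of its triples $\{i,j,k\}$, Thom's theorem gives permutations of $N$ points such that $\sigma$ is an $N$-cycle, $\sigma'$ has cycles of lengths $s_i,s_j,s_k$ and $3T-1$ fixed points, and $\sigma'\sigma^{-1}$ consists of $3T+1$ transpositions. Take these $t$ pairs together with the $t$ pairs obtained by interchanging $\sigma$ and $\sigma'$. We see that a product of $n_0/2$ disjoint transpositions is a product of two permutations of type $\alpha_0$.

Let $\tau\in A_n$. If $\tau$ has at least $n_0/2$ cycles of length $2$, factor $n_0/2$ of them in this way. The rest of $\tau$ is an even permutation of $4M$ points. It has total capacity at least $M$ and at most $M$ pairs of unequal lengths. So Lemma \ref{cap} applies to it with $f=M$ and $e=0$, and $\tau\in C^2$.

If $\tau$ has fewer than $n_0/2$ cycles of length $2$, its pairs $(2,2)$ and $(1,3)$ occupy at most $n_0+4$ points. Its total capacity is then at least $(4M-4)/3=M+n_0$. It has at most $\sqrt{n/2}\leq M$ pairs of unequal lengths. Lemma \ref{cap} now applies to $C$ itself, for which $f\geq M$ and $f+e\leq M+n_0$. Thus $C^2=A_n$.

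\smallskip
Conversely, suppose that an involution $\tau$ without fixed points equals $\sigma'\sigma^{-1}$ with $\sigma,\sigma'\in C$. The sum of $4-b$ over the cycle lengths $b$ of $C$ equals $8t+4$. Summing \eqref{inv} over all orbits, we obtain $\sum(1-g)=2t+1$. So there are at least $2t+1$ orbits of genus $0$.

In each of these orbits \eqref{inv} gives $\sum(b-1)\equiv1\pmod3$. Modulo $3$, the number $b-1$ is $0$ for $b=1$ and $b=s_i$, is $1$ for $b=N$, and is $2$ for $b=3M$. Hence an orbit of genus $0$ contains either a cycle of length $N$ or both cycles of length $3M$. The permutations $\sigma$ and $\sigma'$ together have only $2t$ cycles of length $N$. It follows that these cycles lie in $2t$ different orbits of genus $0$, none of which contains a cycle of length $3M$.

Let $O$ be one of the $t$ orbits containing an $N$-cycle of $\sigma$. The nontrivial cycles of $\sigma'$ in $O$ have lengths $s_i$, where $i$ runs over some set $I_O$. By \eqref{eu},
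$$3\sum_{i\in I_O}a_i=|O|-c(\sigma')=c(\sigma)+|O|/2-2\geq N/2-1=3T .$$
The $t$ sets $I_O$ are disjoint and $\sum a_i=tT$. So the $a_i$ with $i\in I_O$ have sum exactly $T$ for every $O$, and the instance has a solution. \qed

\begin{thebibliography}{99}

\bibitem{be} E. Bertram, Even permutations as a product of two conjugate cycles, J. Combin. Theory Ser. A 12 (1972), 368--380.

\bibitem{br} J. L. Brenner, Covering theorems for nonabelian simple groups IX: How the square of a class with two nontrivial orbits in $S_n$ covers $A_n$, Ars Combin. 4 (1977), 151--176.

\bibitem{do} D. Dona, Products of three conjugacy classes in the alternating group, arXiv:2505.06012.

\bibitem{gj} M. R. Garey, D. S. Johnson, {\it Computers and Intractability}, Freeman, 1979.

\bibitem{hus} D. Husemoller, Ramified coverings of Riemann surfaces, Duke Math. J. 29 (1962), 167--174.

\bibitem{klms} N. Keller, N. Lifshitz, A. Marmor, O. Sheinfeld, The robust Thompson's conjecture for alternating groups, arXiv:2609.31453.

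\bibitem{kls} N. Keller, N. Lifshitz, O. Sheinfeld, Improved covering results for conjugacy classes of symmetric groups via hypercontractivity, arXiv:2310.18107.

\bibitem{lz} S. Lando, A. Zvonkin, {\it Graphs on Surfaces and Their Applications}, Springer, 2004.

\bibitem{ls} M. Larsen, A. Shalev, Characters of symmetric groups: sharp bounds and applications, Invent. Math. 174 (2008), 645--687.

\bibitem{lt} M. Larsen, P. H. Tiep, Squares of conjugacy classes in alternating groups, arXiv:2305.04806.

\bibitem{mo} G. Moran, Conjugacy classes whose square is an infinite symmetric group, Trans. Amer. Math. Soc. 316 (1989), 493--522.

\bibitem{pa} F. Pakovich, Solution of the Hurwitz problem for Laurent polynomials, J. Knot Theory Ramifications 18 (2009), 271--302.

\bibitem{pa2} F. Pakovich, Hurwitz existence problem and fiber products, arXiv:2408.10874.

\bibitem{th} R. Thom, L'\'equivalence d'une fonction diff\'erentiable et d'un polyn\^ome, Topology 3, suppl. 2 (1965), 297--307.

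\bibitem{vi} U. Vishne, Mixing and covering in the symmetric groups, J. Algebra 205 (1998), 119--140.

\end{thebibliography}

\end{document}
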